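\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb}

\newcommand{\Rn}{{\bf R}^n}
\newcommand{\Rnm}{{\bf R}_-^n}
\newcommand{\Rnp}{{\bf R}_+^n}
\newcommand{\Cn}{{\bf C}^n}
\newcommand{\Tn}{({\bf C}^*)^n}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\Log}{\operatorname{Log}}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}

\begin{document}

\title{Newton numbers and the nearest point map}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\small {\bf Abstract.}
Rashkovskii proved that the residual Monge--Amp\`ere mass of a
plurisubharmonic function at an isolated singularity is at least that
of its local indicator, and that the latter is $n!$ times the volume
under the Newton diagram. We give a short proof of this theorem. It
applies Stokes' formula to two explicit functions, and it rests on the
fact that the Jacobian of the nearest point map of a convex set is the
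characteristic function of that set. Real Monge--Amp\`ere measures
and gradient images are not needed.}

\section{Introduction}

In the complex plane, the mass of $\nu\log|z|$ at the origin can be
read off as a length. Put $t=\log|z|$ and take the subharmonic function
$\frac12(t^+)^2$, whose Riesz mass is spread over $t>0$ with density
one. For $t<\nu$, replace the parabola by its tangent
$\nu t-\nu^2/2$. This erases the mass over $0<t<\nu$ and creates the
singularity $\nu\log|z|$. The function has not changed near infinity,
so the mass created equals the mass erased. We show that the same
argument works in $\Cn$.

Let $PSH(\Omega,x)$ be the class of plurisubharmonic functions on a
domain $\Omega\subset\Cn$ that are locally bounded outside the point
$x\in\Omega$. With $d^c=(\partial-\bar\partial)/2\pi i$, the
{\it residual mass} of such a function is
$\tau(u,x)=(dd^cu)^n(\{x\})$. Write $\Rnp=(0,\infty)^n$,
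$\Rnm=-\Rnp$ and $\Log z=(\log|z_1|,\ldots,\log|z_n|)$. Kiselman's
{\it directional Lelong numbers} (see \cite{Ki}) are
$$
\nu(u,x,a)=-\lim_{R\to+\infty}R^{-1}
\sup\{u(z):\ |z_k-x_k|\le e^{-Ra_k},\ 1\le k\le n\},\quad a\in\Rnp.
$$
The function $-\nu(u,x,-\Log z)$ extends to a plurisubharmonic function
$\Psi_{u,x}$ on the unit polydisk $D$, called the {\it local indicator}
\cite{LR}. Its residual mass $N(u,x)=\tau(\Psi_{u,x},0)$ is the
{\it Newton number} of $u$ at $x$.

The main theorem of \cite{R} (Theorem~7 there, which contains
Theorem~3) states that
\begin{equation}
\tau(u,x)\ge N(u,x)=n!\,\Vol(\Theta_{u,x})
\label{eq:main}
\end{equation}
for every $u\in PSH(\Omega,x)$, where
$$
\Theta_{u,x}=\Big\{b\in\Rnp:\
\sup_{a\in\Rnp,\ \sum a_k=1}[\nu(u,x,a)-\langle b,a\rangle]\ge0\Big\}.
$$
It extends Kouchnirenko's bound for the multiplicity of a holomorphic
mapping in terms of its Newton polyhedron (see \cite{Ko}).

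The inequality in (\ref{eq:main}) goes back to Lelong and Rashkovskii
\cite{LR}, and most of the work in \cite{R} goes into the equality.
There one first shows that the indicator $\Psi$ is continuous on
$\overline D\setminus\{0\}$ and has no mass outside the origin. The
measure of $\max\{\Psi,-1\}$ is then converted into the real
Monge--Amp\`ere measure of a nonsmooth convex function. By a theorem of
Rauch and Taylor \cite{RT}, its mass is the volume of a gradient image,
and this image is finally identified with $\Theta_{u,x}$. The later
accounts known to us follow this route \cite[\S6.4]{R2} or quote the
result \cite{KR}, \cite{BR}. The analogous formula for compact convex
bodies is also obtained from gradient images; see \cite[\S2]{CGSZ}.

Our proof uses none of these steps. To a closed convex set $K\subset\Rn$
we attach an explicit function $V_K$ whose Monge--Amp\`ere measure, in
logarithmic coordinates, is $n!$ times Lebesgue measure on $K$
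(Proposition~\ref{prop:proj}). Passing from the positive orthant to
the Newton region of $u$ erases the mass over $\Theta_{u,x}$ and
creates the singularity $\Psi_{u,x}$. This gives the equality in
(\ref{eq:main}) (Theorem~\ref{theo:main}).

From Monge--Amp\`ere theory we take only its starting point
\cite{BT1}, \cite{BT2}, \cite{D}. For functions in $PSH(\Omega,0)$,
the rule $dd^cv\wedge T=dd^c(vT)$ defines closed positive currents
$dd^cv_1\wedge\ldots\wedge dd^cv_q$, $q\le n$, which depend locally and
additively on each factor and have the following properties.

\medskip
{\bf Theorem A.} {\sl
\begin{enumerate}
\item[(a)] If $v,w\in PSH(\Omega,0)$ coincide near the boundary of a
domain $G\Subset\Omega$, then $\int_G(dd^cv)^n=\int_G(dd^cw)^n$.
\item[(b)] If $v$ is plurisubharmonic and locally bounded, then
$(dd^cv)^n$ has no mass on a complex hyperplane.
\item[(c)] If $v$ is plurisubharmonic with locally Lipschitz gradient,
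then $(dd^cv)^n$ is absolutely continuous and is computed by pointwise
differentiation almost everywhere.
\end{enumerate}}

Here (a) is Stokes' formula for the current
$v(dd^cv)^{n-1}-w(dd^cw)^{n-1}$, which has compact support in $G$.
Statement (b) follows from the Chern--Levine--Nirenberg inequality, and
(c) from mollification and dominated convergence.

The two propositions of Section~2 are known in substance, the first
from \cite{LR} and \cite{R}, the second as a case of Demailly's
comparison theorem \cite{D}. We include their proofs, along the usual
lines, to make the argument complete. The convex function in Section~3
and the formula for its gradient are classical; see Moreau \cite{M}.
The function $V_K$ was suggested by plurisubharmonic envelopes, whose
measures are carried by their contact sets \cite{BD}, \cite{RW},
\cite{DT}; compare the allowed and forbidden regions of Shiffman and
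Zelditch \cite{SZ}. Viewing the region under a Newton diagram as a
difference of convex sets is also a familiar idea \cite{KT}. What we
have not seen elsewhere is the use of the nearest point map to compute
a residual mass.

\section{Indicators and residual masses}

A plurisubharmonic function given off the coordinate hyperplanes and
locally bounded above near them has a unique plurisubharmonic extension
across them. An inequality between plurisubharmonic functions that
holds off the hyperplanes holds on them as well. We use both facts
without comment.

Let $u\in PSH(\Omega,0)$ and put
$$
g(t)=\sup\{u(z):\ |z_k|\le e^{t_k},\ 1\le k\le n\}.
$$
This function is nondecreasing in each variable, and it is convex by
the three circles theorem. We normalize $u$ so that
$\overline D\subset\Omega$ and $g(0)=0$, replacing it by $u(e^sz)$
minus a constant, with $s<0$. The residual mass does not change.
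Neither do the numbers $\nu(u,0,a)$, because for $t\in\Rnm$,
$c=\max_k s/t_k$ and large $R$,
$$
g((R+c)t)\le g(Rt+(s,\ldots,s))\le g(Rt).
$$

By convexity, $g(Rt)/R$ now increases with $R$. Its limit
$\psi(t)=-\nu(u,0,-t)$ is therefore convex and positively homogeneous
on $\Rnm$, and
\begin{equation}
g\le\psi\le0.
\label{eq:g}
\end{equation}
The indicator $\Psi=\Psi_{u,0}$ is the extension of $\psi\circ\Log$ to
$D$. Let $Q=[0,\infty)^n$. The {\it Newton region} of $u$ is the closed
convex set
$$
\Gamma=\{b\in Q:\ \langle b,t\rangle\le\psi(t)\quad\forall t\in\Rnm\}.
$$

\begin{prop}
There is $M>0$ such that
\begin{enumerate}
\item[(a)] $u\le\Psi$ and $M\max_k\log|z_k|\le\Psi$ in $D$; in
particular, $\Psi\in PSH(D,0)$;
\item[(b)] $\Gamma$ contains every $b\in Q$ with $\sum b_k\ge M$;
\item[(c)] for every $t\in\Rnm$ there is $b\in\Gamma$ with $|b|\le M$
and $\langle b,t\rangle=\psi(t)$.
\end{enumerate}
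\label{prop:ind}
\end{prop}

{\it Proof.} Choose $M>0$ with $u\ge-M$ on the boundary of $e^{-1}D$.
Then $\psi(t)\ge g(t)\ge-M$ when $\max_kt_k=-1$, so
$\psi(t)\ge M\max_kt_k$ on $\Rnm$ by homogeneity. Together with
(\ref{eq:g}), this gives (a). It also gives (b), since such a point $b$
satisfies $\langle b,t\rangle\le M\max_kt_k$ on $\Rnm$.

For (c), let $b$ be a subgradient of $\psi$ at $t$, so that
$\psi(s)\ge\psi(t)+\langle b,s-t\rangle$ for all $s\in\Rnm$. The
choices $s=2t$ and $s=t/2$ show that $\langle b,t\rangle=\psi(t)$.
Hence $\langle b,s\rangle\le\psi(s)\le0$ on $\Rnm$, and $b\in\Gamma$.
If $\sum b_k>M$, replace $b$ by $Mb/\sum b_k$. This point is in
$\Gamma$ by (b), and the value $\langle b,t\rangle$ has not decreased,
so it still equals $\psi(t)$. Finally, $|b|\le\sum b_k\le M$.
\hfill$\square$

\begin{prop}
If $v,w\in PSH(\Omega,0)$ and $w\le v+c$ near $0$ for a constant $c$,
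then $\tau(w,0)\ge\tau(v,0)$.
\label{prop:comp}
\end{prop}

{\it Proof.} Take a ball $B\Subset\Omega$ centred at $0$ and put
$w_\varepsilon=w+\varepsilon\log|z|$, $\varepsilon>0$. For a large
constant $A$, the function $h=\max\{w_\varepsilon,v-A\}$ equals
$w_\varepsilon$ near $\partial B$. It equals $v-A$ near $0$, where
$c+\varepsilon\log|z|\le-A$. By Theorem~A(a),
$$
\tau(v,0)=\tau(h,0)\le\int_B(dd^ch)^n=\int_B(dd^cw_\varepsilon)^n.
$$
The last integral is a polynomial in $\varepsilon$ with constant term
$\int_B(dd^cw)^n$. Let $\varepsilon\to0$ and then shrink $B$ to the
origin. \hfill$\square$

\section{Convex sets as Monge--Amp\`ere measures}

For a nonempty closed convex set $K\subset\Rn$, define
\begin{equation}
v_K(t)=\max_{b\in K}\Big[\langle b,t\rangle-\frac{|b|^2}2\Big]
=\frac{|t|^2-\operatorname{dist}(t,K)^2}2,\qquad t\in\Rn.
\label{eq:v}
\end{equation}
The function $v_K$ is convex, so $V_K=v_K\circ\Log$ is plurisubharmonic
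on $\Tn$.

\begin{prop}
For every Borel set $E\subset\Rn$,
$$
\int_{\Log^{-1}(E)}(dd^cV_K)^n=n!\,\Vol(K\cap E).
$$
\label{prop:proj}
\end{prop}

{\it Proof.} The maximum in (\ref{eq:v}) is attained at the point
$p(t)\in K$ nearest to $t$. Consequently,
$$
\langle p(t),h\rangle\le v_K(t+h)-v_K(t)\le\langle p(t+h),h\rangle.
$$
The nearest point map of a convex set is $1$-Lipschitz, so
$\nabla v_K=p$, and $p$ is differentiable almost everywhere.

In the interior of $K$, $p$ is the identity and $\det Dp=1$. If
$t\notin K$, then $p$ is constant on the segment from $t$ to $p(t)$,
so $\det Dp(t)=0$ whenever the derivative exists. The boundary of a
convex set has measure zero. Thus $\det Dp={\bf 1}_K$ almost everywhere.

In the coordinates $z_k=e^{t_k+i\theta_k}$ we have
$d^cV_K=\sum_kp_k(t)\,d\theta_k/2\pi$. By Theorem~A(c),
$$
(dd^cV_K)^n=\Big(\sum_kdp_k\wedge\frac{d\theta_k}{2\pi}\Big)^n
=n!\,\det Dp(t)\,\frac{dt\,d\theta}{(2\pi)^n}
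=n!\,{\bf 1}_K(t)\,\frac{dt\,d\theta}{(2\pi)^n},
$$
and it remains to integrate. \hfill$\square$

\section{Newton numbers of plurisubharmonic functions}

\begin{theo} {\rm(\cite{R}, Th.~7).}
Every $u\in PSH(\Omega,x)$ satisfies
$$
\tau(u,x)\ge N(u,x)=n!\,\Vol(\Theta_{u,x}).
$$
\label{theo:main}
\end{theo}

{\it Proof.} Take $x=0$ and normalize $u$ as in Section~2. The
inequality follows from Propositions \ref{prop:ind}(a) and
\ref{prop:comp}.

For the equality we compare $V_\Gamma$ with $V_Q$. The point of $Q$
nearest to $t$ is $t^+=(t_1^+,\ldots,t_n^+)$, so
$V_Q=\frac12\sum_k(\log^+|z_k|)^2$, a continuous plurisubharmonic
function on $\Cn$. The set $\Gamma\subset Q$ contains the points
$(0,\ldots,M,\ldots,0)$, and therefore
$$
M\max_k\log|z_k|-M^2/2\le V_\Gamma\le V_Q.
$$
Hence $V_\Gamma$ extends to a function in $PSH(\Cn,0)$. It satisfies
\begin{gather}
\Psi-M^2/2\le V_\Gamma\le\Psi\quad\text{in }D,\label{eq:near}\\
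V_\Gamma=V_Q\quad\text{outside }e^M\overline D.\label{eq:far}
\end{gather}
Indeed, the upper bound in (\ref{eq:near}) comes from the definition of
$\Gamma$, and the lower one from Proposition~\ref{prop:ind}(c). For
(\ref{eq:far}), note that $t^+\in\Gamma$ as soon as $\max_kt_k>M$, by
Proposition~\ref{prop:ind}(b).

Fix $L>M$. By (\ref{eq:far}) and Theorem~A(a), the measures
$(dd^cV_\Gamma)^n$ and $(dd^cV_Q)^n$ give the same mass to the polydisk
$e^LD$. At the origin the first has mass $N(u,0)$, by (\ref{eq:near})
and Proposition~\ref{prop:comp}. By Theorem~A(b), neither measure has
any other mass on the coordinate hyperplanes. Off the hyperplanes both
are given by Proposition~\ref{prop:proj}. So
$$
N(u,0)+n!\,\Vol\big(\Gamma\cap[0,L)^n\big)=n!\,\Vol\big([0,L)^n\big).
$$
Since $Q\setminus\Gamma\subset[0,L)^n$, this means that
\begin{equation}
N(u,0)=n!\,\Vol(Q\setminus\Gamma).
\label{eq:covol}
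\end{equation}

Finally, let $F(b)$ be the supremum in the definition of
$\Theta_{u,0}$. Then $\Theta_{u,0}=\Rnp\cap\{F\ge0\}$ and
$Q\setminus\Gamma=Q\cap\{F>0\}$. As $F(b+(s,\ldots,s))=F(b)-s$, the set
$\{F=0\}$ has measure zero by Fubini's theorem. The two sets therefore
have the same volume. \hfill$\square$

\medskip
{\it Remarks.} 1. For each $a\in\Rnp$, the simplex
$\{b\in Q:\ \langle b,a\rangle<\nu(u,0,a)\}$ lies in
$Q\setminus\Gamma$. Its volume gives the directional bound of
\cite[Th.~4]{R}:
$$
\tau(u,0)\ge N(u,0)\ge\frac{[\nu(u,0,a)]^n}{a_1\cdots a_n}.
$$

2. The proof did not require $(dd^c\Psi)^n$ to vanish outside the
origin, but it yields this too. On $\Rnm$, which is disjoint from
$\Gamma$, the functions $v_\Gamma(Rt)/R$ have degenerate Hessians almost
everywhere. By (\ref{eq:near}) they converge uniformly to $\psi$ as
$R\to\infty$. The operator $(dd^c)^n$ is continuous under uniform
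convergence \cite{BT1}, so $(dd^c\Psi)^n=0$ on $D\cap\Tn$. By
Theorem~A(b), $(dd^c\Psi)^n=N(u,0)\,\delta_0$ in $D$.

\medskip
{\it Remark on holomorphic mappings.} Let $u=\log|f|$, where
$f=(f_1,\ldots,f_n)$ has an isolated zero at the origin. As recalled in
\cite{R}, $\tau(u,0)$ is then the multiplicity $m_f$, and $\Gamma$ is
the Newton polyhedron of $f$. In this case the theorem is
Kouchnirenko's inequality $m_f\ge n!\,\Vol(Q\setminus\Gamma)$.

\end{document}
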